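\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\dbar{\bar\partial}
\def\cF{{\mathcal F}}
\def\bC{{\mathbb C}}
\def\bR{{\mathbb R}}
\let\ep=\varepsilon

\title[Residual mass with symmetry]
{A short proof of the residual Monge-Amp\`ere mass estimate with circular symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Li's estimate on the residual Monge-Amp\`ere mass
of an $S^1$-invariant plurisubharmonic function in $\bC^2$, in its sharp form.
The upper and the lower bound both come from inserting one family of radial
cut-off functions into the definition of the Monge-Amp\`ere measure.
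Neither a regularization nor a comparison theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a plurisubharmonic function on the unit ball $B_1\subset\bC^2$,
locally bounded away from the origin, and put $d^c:=\frac i2(\dbar-\partial)$.
Then $(dd^cu)^2$ is a positive measure \cite{Dem93}, and the number
$$\tau_u(0):=\frac1{\pi^2}\,(dd^cu)^2(\{0\})$$
is the \emph{residual Monge-Amp\`ere mass} of $u$.
The \emph{zero mass conjecture} of Guedj and Rashkovskii (Question 7, \cite{DGZ})
predicted that it vanishes whenever the Lelong number $\nu_u(0)$ does.
Li and Xia \cite{LX} have recently found a counterexample,
so some further hypothesis is necessary.

One such hypothesis is circular symmetry.
Let $\cF(B_1)$ be the family of those $u$ as above that satisfy
$u(e^{i\theta}z)=u(z)$ for all $\theta\in\bR$.
Li (Theorems 1.5 and 1.6, \cite{Li23}) proved the conjecture for this family,
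together with the estimate
\begin{equation}
\label{int-001}
[\nu_u(0)]^2\le\tau_u(0)\le2\lambda_u(0)\cdot\nu_u(0)+[\nu_u(0)]^2,
\end{equation}
where $\lambda_u(0)$ is the \emph{maximal directional Lelong number}
(Definition \ref{def-001}).
We give a short proof of the following statement, which contains both results.

\begin{theorem}[Theorem \ref{thm-002}]
\label{thm-int-001}
For every $u\in\cF(B_1)$, the number $\lambda_u(0)$ is finite and
$$[\nu_u(0)]^2\le\tau_u(0)\le\lambda_u(0)\cdot\nu_u(0).$$
In particular, $\nu_u(0)=0$ implies $\tau_u(0)=0$.
\end{theorem}

The proof in \cite{Li23} rests on a decomposition of the mass in Hopf-coordinates,
followed by slicing and a priori estimates for a regularization.
He, Li and Xu \cite{HLX} carried it to all dimensions by Sasakian geometry.
The sharp upper bound in Theorem \ref{thm-int-001} is due to
Deng, Li, Liu, Wang and Zhou (Corollary 1.4, \cite{DLLWZ}).
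They add extra variables, apply Crofton's formula and Teissier type inequalities,
and let the number of variables tend to infinity.

The shortest earlier route that we know is obtained by combining two facts.
The symmetry gives a bound $u\ge a\log|z|$ near the origin, cf.\ \cite{HLX}, \cite{DLLWZ},
and such a bound controls the residual mass,
cf.\ Wiklund \cite{Wik} and Rashkovskii (Sections 2 and 3, \cite{Ra16}).
In \cite{Ra16}, the second fact and the lower bound in (\ref{int-001}) are both drawn from
Demailly's comparison theorem \cite{Dem93}, with the Lelong number expressed as
the point mass of $dd^cu\wedge dd^c\log|z|$.
The work then lies in that theorem, whose proof glues plurisubharmonic functions
and uses Stokes' formula and monotone convergence for their mixed Monge-Amp\`ere products.

We keep the first fact, and replace all the rest by one direct computation.
The key point is that the average $\chi_k$ of the dilates
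$\chi(e^sz)$, $0\le s\le k$, of a radially decreasing cut-off function $\chi$
satisfies $dd^c\chi_k\le0$ on a fixed ball $B_R$.
Testing against $\chi_k$ gives, for every real $a$,
the limit formula (Theorem \ref{thm-001})
$$\pi^2\big(\tau_u(0)-a\,\nu_u(0)\big)
=\lim_{k\to\infty}\int_{B_R}\big(a\log|z|-u\big)\,(-dd^c\chi_k)\wedge dd^cu ,$$
and both inequalities are read off from the sign of $a\log|z|-u$.
The function $u$ is never modified or approximated, and the only product
of two singular currents that occurs is $(dd^cu)^2$ itself.
We quote only the definitions of the mass and of the Lelong number,
in the standard forms recalled in Section \ref{sub-001}.

Cut-off functions with a signed complex Hessian are a classical tool in the extension
theory of positive currents, cf.\ \cite{Sib}, \cite{DEE}.
A related integration by parts is used in Lemma 4.1 of \cite{ACCP}
to compare Monge-Amp\`ere masses on pluripolar sets.
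Our contribution is the direct proof obtained from the above choice of $\chi_k$,
which computes the residual mass and the Lelong number at the same time.

\section{Plurisubharmonic functions with isolated singularity}

We write $B_R:=\{|z|<R\}$ and $B_R^*:=B_R\setminus\{0\}$.
A point $z\neq0$ is written as $e^t\xi$, where $t=\log|z|$ and $\xi$ lies on the unit
sphere $S^3$, whose invariant probability measure is $\sigma$.
Throughout, $u$ is plurisubharmonic on $B_1$ and locally bounded on $B_1^*$.
Essential and pointwise local boundedness are the same here,
because $u$ is the pointwise limit of its averages over small balls.

\subsection{The residual mass and the Lelong number}
\label{sub-001}
The current $u\,dd^cu$ has locally finite mass, and $(dd^cu)^2$ is defined as
the positive Radon measure $dd^c(u\,dd^cu)$, see Chapter III, Section 4 of \cite{Dem}.
This means that
\begin{equation}
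\label{pre-001}
\int\chi\,(dd^cu)^2=\int u\,dd^c\chi\wedge dd^cu
\qquad\text{for all }\chi\in C_0^\infty(B_1).
\end{equation}

The spherical mean $m(t):=\int_{S^3}u(e^t\xi)\,d\sigma(\xi)$ is convex and
non-decreasing, and the Lelong number is its slope at $-\infty$.
It has the two usual expressions (Chapter III, (6.9) of \cite{Dem})
\begin{equation}
\label{pre-002}
\nu_u(0)=\lim_{t\to-\infty}\frac{m(t)}{t}=\liminf_{z\to0}\frac{u(z)}{\log|z|}.
\end{equation}
The second one follows from Harnack's inequality,
and will be used only for the lower bound on $\tau_u(0)$.

\subsection{Maximal directional Lelong numbers}
Let $u\in\cF(B_1)$ and $\xi\in S^3$.
The function $w\mapsto u(w\xi)$ is subharmonic and radial on the unit disk.
Hence $u_t(\xi):=u(e^t\xi)$ is convex and non-decreasing in $t<0$.

\begin{defn}[\cite{Li23}]
\label{def-001}
For $u\in\cF(B_1)$ and $A>0$, put
$$M_A(u):=\sup_{\xi\in S^3}\partial_t^+u_t(\xi)\big|_{t=-A},
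\qquad \lambda_u(0):=\lim_{A\to+\infty}M_A(u).$$
\end{defn}

The limit exists since $M_A(u)\ge0$ is non-increasing in $A$.
The symmetry enters only through the next lemma,
whose argument goes back to \cite{Li23} and \cite{HLX}.

\begin{lemma}
\label{lem-001}
Every $u\in\cF(B_1)$ satisfies
$$\limsup_{z\to0}\frac{u(z)}{\log|z|}\le\lambda_u(0)<+\infty.$$
\end{lemma}

\begin{proof}
Fix $A>0$, and let $C$ bound $|u|$ on the spheres $t=-A$ and $t=-A/2$.
By convexity, the right derivative of $u_t(\xi)$ at $-A$ is at most the slope
of the chord over $[-A,-A/2]$. Thus $M_A(u)\le4C/A$.
The tangent line at $-A$ then gives
$$u_t(\xi)\ge-C+M_A(u)\,(t+A)\qquad\text{for all }t\le-A,\ \xi\in S^3.$$
Divide by $t<0$, let $t\to-\infty$, and then let $A\to+\infty$.
\end{proof}

\section{The limit formula}

No symmetry is assumed in this section.

\subsection{The cut-off functions}
Fix a smooth non-increasing function $h$ on $\bR$,
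equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,+\infty)$.
For integers $k\ge1$, put
$$f_k(t):=\frac1k\int_t^{t+k}h(s)\,ds,\qquad
\chi_k(z):=f_k(\log|z|),\qquad\chi_k(0):=1.$$
Then $\chi_k$ is smooth, takes values in $[0,1]$, equals $1$ near the origin,
and vanishes outside $B_{1/e}$. Moreover,
\begin{equation}
\label{cut-001}
\chi_k=\frac Gk\quad\text{on }\{|z|>e^{-k}\},
\qquad\text{where }G(z):=\int_{\log|z|}^{+\infty}h(s)\,ds.
\end{equation}

\begin{lemma}
\label{lem-002}
We have $dd^c\chi_k\le0$ on $B_{e^{-2}}$, and
$dd^c\chi_k\wedge dd^ct=\pi^2f_k''(t)\,dt\,d\sigma$ as measures on $B_1^*$.
\end{lemma}

\begin{proof}
By unitary invariance it suffices to work at a point $(r,0)$ with $r=e^t$.
There, for any smooth function $f$ of one variable,
$$dd^c\big(f(t)\big)=\frac{f''(t)}{4r^2}\,i\,dz_1\wedge d\bar z_1
+\frac{f'(t)}{2r^2}\,i\,dz_2\wedge d\bar z_2.$$
For $t<-2$ we have $kf_k'(t)=h(t+k)-1\le0$ and $kf_k''(t)=h'(t+k)\le0$,
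which is the first claim.
Taking $f=f_k$ and $f(t)=t$ gives
$dd^c\chi_k\wedge dd^ct=f_k''(t)\,dV/(2r^4)$,
where $dV=2\pi^2r^4\,dt\,d\sigma$ is the Lebesgue measure.
\end{proof}

\subsection{Two integrations by parts}
Consider the signed measures
$$\mu_k:=-dd^c\chi_k\wedge dd^cu.$$
Each has compact support in $B_1^*$, on which $u$ and $t$ are bounded.
By Lemma \ref{lem-002} and the positivity of $dd^cu$,
they are all \emph{positive on $B_{e^{-2}}$}.

\begin{theorem}
\label{thm-001}
For every $a\in\bR$ and every $R\in(0,1)$,
\begin{equation}
\label{lim-001}
\pi^2\big(\tau_u(0)-a\,\nu_u(0)\big)
=\lim_{k\to\infty}\int_{B_R}\big(a\log|z|-u\big)\,d\mu_k.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{cut-001}), $\chi_k$ converges pointwise to the characteristic function of $\{0\}$.
Hence (\ref{pre-001}) and dominated convergence give
\begin{equation}
\label{lim-002}
-\int u\,d\mu_k=\int\chi_k\,(dd^cu)^2\longrightarrow\pi^2\tau_u(0).
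\end{equation}

Next, $t\,dd^c\chi_k$ is a smooth form with compact support in $B_1^*$.
The definition of the current $dd^cu$ and Lemma \ref{lem-002} give
\begin{equation}
\label{lim-003}
\begin{split}
-\int t\,d\mu_k&=\int u\,dd^c\chi_k\wedge dd^ct
=\pi^2\int_{-\infty}^{-1} m(t)\,\frac{h'(t+k)-h'(t)}k\,dt\\
&=\pi^2\int_{-2}^{-1}\frac{m(t-k)-m(t)}k\,h'(t)\,dt
\longrightarrow\pi^2\nu_u(0).
\end{split}
\end{equation}
Indeed, the last quotient tends to $-\nu_u(0)$ uniformly on $[-2,-1]$
by (\ref{pre-002}), and $h'$ has integral $-1$.

These two limits prove (\ref{lim-001}) with $B_1$ in place of $B_R$.
For $k>-\log R$, equation (\ref{cut-001}) shows that the integral over
$B_1\setminus B_R$ is a finite constant divided by $k$, so it tends to zero.
\end{proof}

\section{The residual Monge-Amp\`ere mass}

\begin{theorem}
\label{thm-002}
For every $u\in\cF(B_1)$, the number $\lambda_u(0)$ is finite and
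$$[\nu_u(0)]^2\le\tau_u(0)\le\lambda_u(0)\cdot\nu_u(0).$$
In particular, $\nu_u(0)=0$ implies $\tau_u(0)=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-001}, $\lambda_u(0)$ is finite, and for $a>\lambda_u(0)$
we have $a\log|z|-u\le0$ on $B_R^*$ for some $R<e^{-2}$.
As $\mu_k\ge0$ there, (\ref{lim-001}) gives $\tau_u(0)\le a\,\nu_u(0)$.
Now let $a$ decrease to $\lambda_u(0)$.

For $a<\nu_u(0)$, equation (\ref{pre-002}) shows that $a\log|z|-u\ge0$ on $B_R^*$
for some $R<e^{-2}$. Then (\ref{lim-001}) gives $\tau_u(0)\ge a\,\nu_u(0)$,
and we let $a$ increase to $\nu_u(0)$.
\end{proof}

This completes the proof of (\ref{int-001}). We end with two complements.

\begin{example}
For $0<\ep\le1$, Demailly's function
$u=\max\{\ep\log|z_1|,\ \ep^{-1}\log|z_2|\}$ has
$\nu_u(0)=\ep$, $\lambda_u(0)=\ep^{-1}$ and $\tau_u(0)=1$,
cf.\ \cite{Dem93}, \cite{Li23}.
So the upper bound in Theorem \ref{thm-002} is attained for every $\ep$,
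and the lower bound for $\ep=1$.
\end{example}

\begin{rem}
The same cut-off functions recover the known estimate
$$[\nu_u(0)]^n\le\tau_u(0)\le[\lambda_u(0)]^{n-1}\nu_u(0)$$
in $\bC^n$ (see \cite{DLLWZ}), where $\tau_u(0):=\pi^{-n}(dd^cu)^n(\{0\})$.
Lemma \ref{lem-001} is unchanged. For $1\le j\le n$, consider
the closed positive current $T_j:=(dd^cu)^{j-1}\wedge(dd^ct)^{n-j}$ on $B_1^*$,
and put $E_j(k):=\int u\,dd^c\chi_k\wedge T_j$.
As in (\ref{lim-002}) and (\ref{lim-003}), we have
$E_n(k)\to\pi^n\tau_u(0)$ and $E_1(k)\to\pi^n\nu_u(0)$,
now because $dd^c\chi_k\wedge(dd^ct)^{n-1}=\pi^nf_k''(t)\,dt\,d\sigma$.
For $j<n$, the definition of $(dd^cu)^j$ gives
$\int t\,dd^c\chi_k\wedge T_{j+1}=E_j(k)$, and therefore
$$E_{j+1}(k)-aE_j(k)=\int(at-u)\,(-dd^c\chi_k)\wedge T_{j+1}.$$
The right side is at most $C/k$ if $a>\lambda_u(0)$, and at least $-C/k$ if
$0<a<\nu_u(0)$, with $C$ independent of $k$.
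Chaining these inequalities for $j=1,\dots,n-1$ and letting $k\to\infty$
proves the estimate, the lower bound being trivial when $\nu_u(0)=0$.
\end{rem}

\end{document}
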